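# A short proof of the Kreuzer–Linh–Long formulas for differential forms on fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer, Linh and Long computed the Hilbert polynomials of all modules of Kähler differential forms of a fat point scheme, in characteristic zero or larger than the multiplicities. Their proof rests on an analysis of leading terms and syzygies. We give a short elementary proof. In each multidegree, the relevant module is an exterior power of a vector space modulo one vector, and a simple bijection adds up the dimensions. The same computation gives exact formulas in every characteristic.

## 1. The theorem and its earlier proofs

Throughout, $K$ is a field and $n\ge 1$. For a $K$-algebra $B$ we write $\Omega^m_B=\Lambda^m_B\Omega^1_{B/K}$. If $B$ is graded, then $\Omega^m_B$ is graded by $\deg df=\deg f$. We set $\binom ab=0$ unless $0\le b\le a$. Put
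$$A=K[X_1,\dots,X_n],\qquad \mathfrak q=(X_1,\dots,X_n),\qquad S_k=A/\mathfrak q^k .$$
For an ideal $I$, we write $dI$ for the submodule generated by all $df$ with $f\in I$.

The main theorem of Kreuzer, Linh and Long has a local and a global form.

**Theorem A** ([6, Theorem 7.8]). *Let $k,m\ge1$, and assume $\operatorname{char}K=0$ or $\operatorname{char}K>k$. Then*
$$\dim_K\big(d\mathfrak q^k\wedge\Omega_A^{m-1}\big)_{m+k-1}=\binom nm\binom{n+k-2}{n-1}-\binom{m+k-2}{m}\binom{n+k-2}{n-m-1},\tag{1}$$
$$\dim_K\Omega^m_{S_k}=\binom nm\binom{n+k-2}{n}+\binom{m+k-2}{m}\binom{n+k-2}{n-m-1}.\tag{2}$$

**Theorem B** ([6, Theorem 7.12]). *Let $P_1,\dots,P_t\in\mathbb P^n$ be distinct $K$-rational points, let $k_1,\dots,k_t\ge1$, and let*
$$R=K[X_0,\dots,X_n]\big/\big(I_{P_1}^{k_1}\cap\dots\cap I_{P_t}^{k_t}\big).$$
*Assume $\operatorname{char}K=0$ or $\operatorname{char}K>\max_i k_i$. For $1\le m\le n+1$, the Hilbert polynomial of $\Omega^m_R$ is the constant $\operatorname{HP}(\Omega^m_R)=\sum_{i=1}^t h_m(k_i)$, where*
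$$h_m(k)=\begin{cases}
\binom{n+k-1}{n}+(k-1)\binom{n+k-1}{n-1}, & m=1,\\[4pt]
\binom{n+1}{m}\binom{n+k-2}{n}+\binom{m+k-2}{m}\binom{n+k-2}{n-m-1}+\binom{m+k-3}{m-1}\binom{n+k-2}{n-m}, & 1<m\le n,\\[4pt]
\binom{n+k-2}{n}, & m=n+1.
\end{cases}$$

### Previous work

De Dominicis and Kreuzer [2] studied $\Omega^1_R$ for reduced points. For fat points in characteristic zero, Kreuzer, Linh and Long bounded the Hilbert polynomials in [4]. They determined them for $m=n+1$ and for $n=2$ in [5]. In [6] they gave two arguments for the general local formula.

* The first [6, Propositions 7.4–7.6] proves Theorem A in full. It fixes a module term order, finds the leading terms of the relations, and classifies the pairs of relations with equal leading term. It then reduces the resulting syzygies by induction and counts the leading terms.
* The second [6, Proposition 7.9 and Remark 7.10] uses exactness of the Euler–Koszul complex and an alternating binomial identity, whose inductive proof is omitted. Its contracting homotopy divides by $m+k-1$, and it is stated for characteristic $0$ or $>m+k-1$. It misses, for example, $k=m=2$ in characteristic $3$.

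Theorem B is then deduced by comparing $R$ with its truncated integral closure [6, Sections 2, 3 and 5]. More recently, Kreuzer and Long [7] used the Euler homotopy to study the de Rham cohomology of fat points. The first argument above is the only proof of the full statement that I know of.

### What is new

Section 2 proves Theorem A from a one-line identity and one bijection. It needs no term orders, syzygies, complexes, induction or alternating sums. Section 3 deduces Theorem B by inverting one variable. No result of [6] is assumed, and $K$ need not be perfect.

The argument also removes the hypothesis on the characteristic. To my knowledge, the following formula is new in small characteristic.

**Theorem C.** *Let $K$ have any characteristic $p\ge0$, and let $k,m\ge1$. Put*
$$e=\begin{cases}\binom{q-1}{m-1}\binom{q+n-m}{n-m}&\text{if } p>0 \text{ and } m+k-1=pq\text{ with } q\in\mathbb Z,\\[2pt] 0&\text{otherwise.}\end{cases}$$
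*Then*
$$\dim_K\Omega^m_{S_k}=\binom{m+k-2}{m}\binom{n+k-1}{n-m}+e .$$
*For $1\le m\le n$, formula (2) therefore fails exactly when $p>0$, $p\mid m+k-1$ and $m+k-1\ge pm$.*

Together with (7) below, this gives $\operatorname{HP}(\Omega^m_R)$ for fat point schemes over every field.

The device of writing monomial forms in the basis $dX_i/X_i$ is classical; see Danilov's treatment of forms on toric varieties [1, §4]. Step 1 below and the plan of reducing Theorem B to Theorem A follow [6].

### Standard facts

We use only the following basic properties of Kähler differentials (see [3, §4]).

* **(K1)** If $B$ is a polynomial ring, then $\Omega^m_B$ is free on the forms $dX_J=dX_{j_1}\wedge\dots\wedge dX_{j_m}$, where $J=\{j_1<\dots<j_m\}$. For an ideal $I\subseteq B$ we have $\Omega^m_{B/I}=\Omega^m_B/(I\Omega^m_B+dI\wedge\Omega^{m-1}_B)$.
* **(K2)** The formation of $\Omega^m$ commutes with localization, finite products of algebras, and extension of the base field.
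* **(K3)** For an indeterminate $x$, we have $\Omega^1_{S[x]}=(S[x]\otimes_S\Omega^1_S)\oplus S[x]\,dx$.

## 2. Proof of Theorem A

For $\alpha\in\mathbb Z_{\ge0}^n$, let $|\alpha|=\sum_i\alpha_i$, and let $s(\alpha)$ be the number of nonzero entries of $\alpha$.

**Lemma 1.** *For $N\ge1$ and $j\ge0$,*
$$\sum_{|\alpha|=N}\binom{s(\alpha)-1}{j}=\binom{N-1}{j}\binom{N+n-j-1}{n-j-1}.$$

*Proof.* Write $X^\alpha=X_{c_1}\cdots X_{c_N}$ with $c_1\le\dots\le c_N$. Exactly $s(\alpha)-1$ of these $N-1$ inequalities are strict. So the left side counts weakly increasing sequences of length $N$ in $\{1,\dots,n\}$ in which $j$ strict inequalities are marked.

Choose the marked positions first, in $\binom{N-1}{j}$ ways. Then subtract from each $c_i$ the number of marks to its left. This maps the sequences that are strict at the marked positions bijectively onto all weakly increasing sequences of length $N$ in $\{1,\dots,n-j\}$. There are $\binom{N+n-j-1}{n-j-1}$ of those. ∎

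Now put $N=m+k-1$. By (K1), we have $\Omega^m_{S_k}=\Omega^m_A/U$ with $U=\mathfrak q^k\Omega^m_A+d\mathfrak q^k\wedge\Omega^{m-1}_A$.

**Step 1: reduction to degree $N$.** The summand $\mathfrak q^k\Omega^m_A$ is exactly the part of $\Omega^m_A$ of degree $>N$. The summand $d\mathfrak q^k\wedge\Omega^{m-1}_A$ lives in degrees $\ge N$. Its part of degree $N$ is $U_N$, and it is spanned by the forms
$$d(X^\beta)\wedge dX_J,\qquad |\beta|=k,\quad |J|=m-1 .$$
The part of $\Omega^m_A$ of degree $<N$ consists of the forms with coefficients of degree $\le k-2$, so it has dimension $\binom nm\binom{n+k-2}{n}$. The part of degree $N$ has dimension $\binom nm\binom{n+k-2}{n-1}$. Hence (1) and (2) both amount to
$$\dim_K(\Omega^m_{S_k})_N=\binom{m+k-2}{m}\binom{n+k-2}{n-m-1}.\tag{3}$$

**Step 2: one multidegree at a time.** Allow Laurent polynomials as coefficients, and put $\theta_i=dX_i/X_i$ and $\theta_J=\bigwedge_{j\in J}\theta_j$. For $\alpha\in\mathbb Z_{\ge0}^n$ let
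$$V_\alpha=\bigoplus_{i:\ \alpha_i>0}K\theta_i,\qquad \omega_\alpha=\sum_i\alpha_i\theta_i\in V_\alpha .$$
Then $\dim_K V_\alpha=s(\alpha)$ and $d(X^\alpha)=X^\alpha\omega_\alpha$.

Given $\beta\in\mathbb Z_{\ge0}^n$ and $J\subseteq\{1,\dots,n\}$, define $\alpha$ by $X^\alpha=X^\beta\prod_{j\in J}X_j$. This matches the pairs $(\beta,J)$ bijectively with the pairs $(\alpha,J)$ such that $\alpha_j>0$ for all $j\in J$. We have $X^\beta dX_J=X^\alpha\theta_J$. Since $\omega_\alpha-\omega_\beta=\sum_{j\in J}\theta_j$, we also have
$$d(X^\beta)\wedge dX_J=X^\alpha\,\omega_\beta\wedge\theta_J=X^\alpha\,\omega_\alpha\wedge\theta_J .$$
Therefore
$$(\Omega^m_A)_N=\bigoplus_{|\alpha|=N}X^\alpha\,\Lambda^mV_\alpha,\qquad U_N=\bigoplus_{|\alpha|=N}X^\alpha\,\big(\omega_\alpha\wedge\Lambda^{m-1}V_\alpha\big).$$
For any vector $\omega$ in a vector space $V$, we have $\Lambda^mV/(\omega\wedge\Lambda^{m-1}V)\cong\Lambda^m(V/K\omega)$. (If $\omega\neq0$, extend it to a basis.) Thus, in every characteristic,
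$$(\Omega^m_{S_k})_N\cong\bigoplus_{|\alpha|=N}\Lambda^m\big(V_\alpha/K\omega_\alpha\big).\tag{4}$$

**Step 3: counting.** The summand of (4) indexed by $\alpha$ has dimension $\binom{s(\alpha)-1}{m}$. Indeed, if $s(\alpha)<m$, both numbers are zero. If $s(\alpha)\ge m$, then each nonzero entry of $\alpha$ is at most $N-(m-1)=k$. Such an entry is nonzero in $K$ by hypothesis, so $\omega_\alpha\ne0$ and $\dim_K(V_\alpha/K\omega_\alpha)=s(\alpha)-1$.

Lemma 1 with $j=m$ now gives (3). ∎

**A product form of (2).** We have
$$\binom nm\binom{n+k-2}{n}=\binom{m+k-2}{m}\binom{n+k-2}{n-m}.$$
Both sides vanish if $k=1$ or $m>n$, and otherwise both equal $\frac{(n+k-2)!}{m!\,(n-m)!\,(k-2)!}$. By Pascal's rule, the right side of (2) is therefore
$$\binom{m+k-2}{m}\binom{n+k-1}{n-m}.\tag{5}$$

## 3. Proof of Theorem B

The next lemma is the general formula of [6, Propositions 3.8(c) and 5.4(c)]. It holds in every characteristic.

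**Lemma 2.** *Let $\mathbb X\subset\mathbb P^n$ be a zero-dimensional scheme disjoint from the hyperplane $X_0=0$. Let $R$ be its homogeneous coordinate ring and $S$ its affine coordinate ring. Then, for $m\ge1$,*
$$\operatorname{HP}(\Omega^m_R)=\dim_K\Omega^m_S+\dim_K\Omega^{m-1}_S .\tag{6}$$

*Proof.* Let $x\in R$ be the class of $X_0$, and let $M=\Omega^m_R$. The kernel and cokernel of multiplication by $x$ on $M$ are finitely generated over the finite-dimensional algebra $R/xR$. So $x\colon M_i\to M_{i+1}$ is bijective for $i\gg0$, and hence $M_i\cong (M[x^{-1}])_i$ for $i\gg0$.

The graded ring $R[x^{-1}]$ has degree zero part $S$ and contains the unit $x$ of degree one. It therefore equals $S[x,x^{-1}]$. Applying (K2) and (K3) and taking exterior powers, we get
$$M[x^{-1}]=\Omega^m_{S[x,x^{-1}]}=\bigoplus_{i\in\mathbb Z}x^i\Big(\Omega^m_S\ \oplus\ \frac{dx}{x}\wedge\Omega^{m-1}_S\Big).$$
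The $i$-th summand is the part of degree $i$, and it is isomorphic to $\Omega^m_S\oplus\Omega^{m-1}_S$. ∎

Now let $R$ be the ring of Theorem B. Extending $K$ changes none of the dimensions involved, so we may assume that $K$ is infinite. After a linear change of coordinates, no $P_i$ lies on $X_0=0$. By the Chinese Remainder Theorem and a translation in each factor, $S\cong S_{k_1}\times\dots\times S_{k_t}$. So (6) and (K2) give, in every characteristic,
$$\operatorname{HP}(\Omega^m_R)=\sum_{i=1}^t\Big(\dim_K\Omega^m_{S_{k_i}}+\dim_K\Omega^{m-1}_{S_{k_i}}\Big).\tag{7}$$
Under the hypothesis of Theorem B, Theorem A applies to each $k=k_i$. The corresponding summand of (7) is $h_m(k)$:

* For $m=1$, add $\dim_K S_k=\binom{n+k-1}{n}$ to the value $(k-1)\binom{n+k-1}{n-1}$ of (5).
* For $1<m\le n$, add the formulas (2) for $m$ and $m-1$, and use $\binom nm+\binom n{m-1}=\binom{n+1}{m}$.
* For $m=n+1$, we have $\Omega^{n+1}_{S_k}=0$, and (2) gives $\dim_K\Omega^n_{S_k}=\binom{n+k-2}{n}$.

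This completes the proof of Theorem B. ∎

## 4. Complements

This section is not needed for Theorems A and B.

### Proof of Theorem C

Steps 1 and 2 hold in every characteristic. If $\omega_\alpha\neq0$, the corresponding summand of (4) has dimension $\binom{s(\alpha)-1}{m}$, as before. We have $\omega_\alpha=0$ exactly when $p>0$ and $\alpha=p\gamma$ for some $\gamma\in\mathbb Z_{\ge0}^n$. In that case the summand has dimension
$$\binom{s(\alpha)}{m}=\binom{s(\alpha)-1}{m}+\binom{s(\gamma)-1}{m-1}.$$
Such $\alpha$ occur only when $N=pq$ for an integer $q\ge1$. By Lemma 1, the extra terms then add up to
$$\sum_{|\gamma|=q}\binom{s(\gamma)-1}{m-1}=\binom{q-1}{m-1}\binom{q+n-m}{n-m}=e .$$
So in all cases $\dim_K\Omega^m_{S_k}$ is (5) plus $e$. If $1\le m\le n$ and $N=pq$, then $e\ne0$ exactly when $q\ge m$. ∎

For example, $n=k=p=2$ and $m=1$ give $\dim_K\Omega^1_{S_2}=3+2=5$. This agrees with the computation in [6, Example 7.11].

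### The regularity bound

Let $\mathbb X$ and $R$ be as in Lemma 2, and let $r$ be the least degree from which $\dim_KR_i$ is constant. By [6, Proposition 5.4(d)], the Hilbert function of $\Omega^m_R$ takes the value (6) in all degrees $i\ge 2r+m$. This also needs no integral closure: the argument given in [6, Proposition 3.4] for $m=1$ extends directly, as follows.

Write $R=K[X_0,\dots,X_n]/I$. The element $x$ is a nonzerodivisor of $R$, so $xR_i=R_{i+1}$ for $i\ge r$. It follows that $I/X_0I$ is isomorphic to an ideal of $A$ containing all forms of degree $r+1$. By the graded Nakayama lemma, $I$ is generated in degrees $\le r+1$.

By (K1), we have $\Omega^m_R=F/G$, where $F$ is a free $R$-module generated in degree $m$. The submodule $G$ is generated by the forms $df\wedge dX_J$, with $f$ a generator of $I$ and $|J|=m-1$. These forms have degree $\le r+m$.

Multiplication by $x$ is injective on $F$, and hence on $G$. Since $xR_j=R_{j+1}$ for $j\ge r$, it maps $F_i$ onto $F_{i+1}$ and $G_i$ onto $G_{i+1}$ for $i\ge 2r+m$. Thus $\dim_KF_i-\dim_KG_i$ is constant for $i\ge 2r+m$. ∎
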